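# Rare events for randomly perturbed maps: a proof by the last visit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aytaç, Freitas and Vaienti proved that a map perturbed by absolutely continuous noise, with decay of correlations against $L^1$, satisfies the standard exponential extreme value law at every point. We give a short, self-contained proof. Splitting an orbit at its last visit to the target bounds the error by a single series, whose terms are controlled directly by the hypotheses. The proof uses no blocks, time gaps, geometry of orbits or spectral theory. The same series gives the hitting time, return time and Poisson laws, and the deterministic theorem of the same authors. We also show that the mixing hypothesis of the random theorem follows from its other hypotheses.

## 1. Statements and earlier work

### Setting

Let $f:\mathbb T^d\to\mathbb T^d$ be measurable, and consider the Markov chain
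$$Z_{j+1}=f(Z_j)+\omega_{j+1}.$$
The $\omega_j$ are i.i.d., independent of $Z_0$, and have a density $g\le\overline g<\infty$. Let $\mu=h\,\mathrm{Leb}$ be a stationary probability measure with $h\ge\underline h>0$. Put $K=\overline g/\underline h$, and note that $K\geq1$.

We write $\mathbb P$ for the law of the chain with $Z_0\sim\mu$, and $\mathbb P_x$ for the law with $Z_0=x$. We put $\mathbb P_U=\mathbb P(\,\cdot\mid Z_0\in U)$. The corresponding expectations are $\mathbb E,\mathbb E_x,\mathbb E_U$. All $L^q$ norms refer to $\mu$.

Given a measurable $\varphi:\mathbb T^d\to\mathbb R\cup\{\pm\infty\}$ and levels $u_n$, set
$$X_j=\varphi(Z_j),\qquad M_n=\max_{0\le j<n}X_j,\qquad U_n=\{\varphi>u_n\},\qquad p_n=\mu(U_n).$$
The mixing hypothesis is that, for some constant $A$,
$$\big|\operatorname{Cov}\big(\mathbf 1_{U_n}(Z_0),\psi(Z_j)\big)\big|\le Aj^{-2}\|\psi\|_1\qquad\text{for all } n,j\ge1,\ \psi\in L^1(\mu).\tag{M}$$

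The theorem of [1] also asserts the following two conditions.

* **$D_2(u_n)$.** For all $\ell,t,n\geq1$,
$$\Big|\mathbb P\Big(X_0>u_n,\ \max_{t\le j<t+\ell}X_j\le u_n\Big)-p_n\,\mathbb P(M_\ell\le u_n)\Big|\le\gamma(n,t),$$
where $\gamma$ decreases in $t$, and $n\gamma(n,t_n)\to0$ for some $t_n=o(n)$.
* **$D'(u_n)$.** For some integers $k_n\to\infty$ with $k_nt_n=o(n)$,
$$n\sum_{1\le j\le n/k_n}\mathbb P(X_0>u_n,\ X_j>u_n)\to0 .$$

### Results

**Theorem 1.** *Assume (M) and $np_n\to\tau\in(0,\infty)$. Then $D_2(u_n)$ and $D'(u_n)$ hold, and*
$$\big|\mathbb P(M_n\le u_n)-(1-p_n)^n\big|\le2\sqrt{AKp_n}.$$
*In particular, $\mathbb P(M_n\le u_n)\to e^{-\tau}$.*

This contains the main theorem of Aytaç, Freitas and Vaienti, the theorem on random perturbations in [1, §2]. They assume correlations bounded by $Cj^{-2}$ for a Banach space $\mathcal C$ against $L^1$, together with $\|\mathbf 1_{U_n}\|_{\mathcal C}\le C'$. This gives (M) with $A=CC'$. They also assume that $f$ is Lipschitz, that $g$ is supported and bounded below on a ball, and that the $U_n$ are topological balls. Theorem 1 needs none of these three assumptions.

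For the corollaries in [1], define the hitting time and the point process of rare events by
$$r_U=\inf\{j\ge1:Z_j\in U\},\qquad N_n=\sum_{j\ge0}\mathbf 1_{U_n}(Z_j)\,\delta_{jp_n}.$$

**Theorem 2.** *Assume (M) and $0<p_n\to0$. Then $p_nr_{U_n}$ converges in law to a standard exponential variable, both under $\mathbb P$ and under $\mathbb P_{U_n}$. Under $\mathbb P$, the process $N_n$ converges in law to a Poisson process of intensity $1$.*

**Theorem 3.** *Suppose that $f$ is continuous. Then (M) holds automatically, for every sequence of Borel sets $U_n$. Moreover, there is a constant $L$ such that every Borel set $U$ with $p=\mu(U)>0$ satisfies*
$$\frac p2\le\sup_{t\ge0}\big|\mathbb P(p\,r_U>t)-e^{-t}\big|\le(L+1)p.$$

Theorem 3 is a supplement and is not used to prove Theorems 1 and 2. It shows in particular that, under the hypotheses of [1], Theorem 2 applies to every sequence of shrinking balls.

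### Earlier proofs

The proof in [1] controls short returns geometrically. It follows the diameters of the random images of $U_n$, introduces an auxiliary time scale, and discards a set of bad noise sequences. This yields $D'(u_n)$. The limit law then comes from the blocking theorem of Freitas and Freitas [4]. The corollaries use further results, including those of [5, 7] and Kallenberg's criterion.

The monograph [10, Ch. 7] also proceeds through $D_2$ and $D'$. Freitas, Freitas and Todd [6] give a quantitative version of the blocking argument. Araújo and Aytaç [2] replace the mixing and Lipschitz hypotheses by transitivity and almost everywhere continuity, and allow more general noise. They use Harris chains and Doeblin's condition, and again conclude through [4].

A second route is Keller's spectral perturbation method [9], applied in [1, §5] to one-dimensional expanding maps. Marinucci and Galatolo [11] recently treated sampled stochastic differential equations by classical operator perturbation theory.

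The closest general methods are those of Hirata, Saussol and Vaienti [8] and of Chazottes and Collet [3]. From [8] I take the recursion that reduces the exponential law to a comparison of hitting and return times. From [3] I take the replacement of indicators, one at a time, by independent variables. Both papers then insert a time gap and estimate separately the short returns, the hits in the gap, and the dependence across the gap.

### What is new

The simplification is to replace the gap argument by an exact identity, the classical last-visit decomposition. Every observable in this identity is supported in the target $U$, and has $L^1$ norm at most $\mu(U)$. This cancels the factor $1/\mu(U)$ that comes from conditioning on $U$. Decay against $L^1$ can therefore be summed over all times, and the proof of the limit law has no auxiliary scale to choose.

The geometric part of [1] is replaced by the elementary bound (2) below. Section 2 is the entire proof of Theorem 1. Its only probabilistic tools are stationarity and the Markov property.

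## 2. Proof of Theorem 1

Let $(Z_j)$ be any stationary Markov chain with marginal $\mu$. For a measurable set $U$ with $p=\mu(U)>0$, define
$$c_j=\sup_{|\psi|\le\mathbf 1_U}\big|\mathbb E_U\psi(Z_j)-\mathbb E\psi(Z_j)\big|,\qquad\Delta=\Delta(U)=\sum_{j\ge1}c_j .$$

**Lemma 4.** *Let $a_m=\mathbb P(r_U>m)$ and $b_m=\mathbb P_U(r_U>m)$. For every $m\ge0$,*
$$|a_m-b_m|\le\Delta\qquad\text{and}\qquad|a_m-(1-p)^m|\le\Delta .$$

*Proof.* Split the event $\{r_U\le m\}$ according to the last time $j\in\{1,\dots,m\}$ at which $Z_j\in U$. With $\psi_j(x)=\mathbf 1_U(x)\,\mathbb P_x(r_U>m-j)$, the Markov property gives
$$1-a_m=\sum_{j=1}^m\mathbb E\,\psi_j(Z_j),\qquad1-b_m=\sum_{j=1}^m\mathbb E_U\psi_j(Z_j).$$
Subtracting proves the first inequality.

By stationarity,
$$a_{m+1}=\mathbb P(Z_0\notin U,\ r_U>m)=a_m-pb_m=(1-p)a_m+p(a_m-b_m).$$
Since $a_0=1$ and $(1-p)\Delta+p\Delta=\Delta$, the second inequality follows by induction. ∎

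*Proof of Theorem 1.* Take $U=U_n$ and $p=p_n$. We may assume $p>0$. If $|\psi|\le\mathbf 1_U$, then $\|\psi\|_1\le p$ and
$$\mathbb E_U\psi(Z_j)-\mathbb E\psi(Z_j)=p^{-1}\operatorname{Cov}\big(\mathbf 1_U(Z_0),\psi(Z_j)\big).$$
Hence (M) gives
$$c_j\le Aj^{-2}.\tag{1}$$

For every point $x$ and Borel set $B$,
$$\mathbb P_x(Z_1\in B)=\int_Bg(y-f(x))\,dy\le K\mu(B).\tag{2}$$
Conditioning on $Z_{j-1}$ shows that, for $j\geq1$, the law of $Z_j$ under $\mathbb P_U$ has a $\mu$-density with values in $[0,K]$. This density differs from $1$ by at most $K$, so $c_j\le Kp$. Together with (1), this yields
$$\Delta\le\int_0^\infty\min(Kp,As^{-2})\,ds=2\sqrt{AKp}.\tag{3}$$
By stationarity, $\mathbb P(M_n\le u_n)=a_n$. Lemma 4 now gives the stated estimate and the limit law.

It remains to check the two conditions, which we have not needed so far. Apply (M) to $\psi(x)=\mathbb P_x(M_\ell\le u_n)$. This gives $D_2(u_n)$ with $\gamma(n,t)=At^{-2}$ and $t_n=\lceil n^{2/3}\rceil$. Next, take $k_n=\lceil n^{1/4}\rceil$. Since $\mathbb P(Z_0\in U,Z_j\in U)\le p(p+c_j)$, the expression in $D'(u_n)$ is at most
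$$(np_n)^2/k_n+np_n\,\Delta(U_n),$$
which tends to $0$. ∎

## 3. Hitting times, return times and the Poisson law

We keep the notation of Lemma 4, for an arbitrary stationary Markov chain. Put $I_j=\mathbf 1_U(Z_j)$, and let $\xi_0,\xi_1,\dots$ be independent Bernoulli variables of mean $p$.

**Lemma 5.** *For every $F:\{0,1\}^m\to[0,1]$,*
$$\big|\mathbb EF(I_0,\dots,I_{m-1})-\mathbb EF(\xi_0,\dots,\xi_{m-1})\big|\le2mp\Delta .$$

*Proof.* Let $W=(I_1,\dots,I_m)$, and let $W^{(j)}$ be $W$ with its first $j$ entries replaced by $0$. For any $G:\{0,1\}^m\to[0,1]$,
$$G(W)=G(0,\dots,0)+\sum_{j=1}^m\big(G(W^{(j-1)})-G(W^{(j)})\big).$$
The $j$th summand depends only on $Z_j,\dots,Z_m$, and its modulus is at most $I_j$. Its conditional expectation given $Z_0,\dots,Z_j$ is therefore $\psi_j(Z_j)$, where $|\psi_j|\le\mathbf 1_U$ and $\psi_j$ does not depend on the initial law. Thus
$$|\mathbb E_UG(W)-\mathbb EG(W)|\le\Delta.\tag{4}$$

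We now induct on $m$, the case $m=0$ being trivial. Given $F$ on $\{0,1\}^{m+1}$, put $F_i=F(i,\cdot)$ and $\overline F=(1-p)F_0+pF_1$. Then
$$\mathbb EF(I_0,W)-\mathbb E\overline F(W)=p\,(\mathbb E_U-\mathbb E)\big[F_1(W)-F_0(W)\big].$$
By (4), this has modulus at most $2p\Delta$. By stationarity and the induction hypothesis, $\mathbb E\overline F(W)$ is within $2mp\Delta$ of $\mathbb E\overline F(\xi_1,\dots,\xi_m)=\mathbb EF(\xi_0,\dots,\xi_m)$. ∎

*Proof of Theorem 2.* Take $U=U_n$ and $p=p_n$. By (3), $\Delta\to0$. Lemma 4 with $m=\lfloor t/p\rfloor$ shows that both $\mathbb P(p\,r_U>t)$ and $\mathbb P_U(p\,r_U>t)$ tend to $e^{-t}$.

Let $\Pi$ be a Poisson process of intensity $1$ on $[0,\infty)$. Round each of its points down to a multiple of $p$, obtaining $\Pi_p=\sum_jY_j\delta_{jp}$. The $Y_j$ are independent Poisson variables of mean $p$. The total variation distance between the laws of $Y_j$ and $\xi_j$ is $p(1-e^{-p})\le p^2$.

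Fix $T>0$ and put $m=\lfloor T/p\rfloor+1$. By Lemma 5, the laws of the restrictions of $N_n$ and $\Pi_p$ to $[0,T]$ are at total variation distance at most
$$2mp\Delta+mp^2\le(T+p)(2\Delta+p),$$
which tends to $0$. Each point of $\Pi$ was moved by less than $p$, so $\Pi_p\to\Pi$ vaguely, almost surely. Hence $N_n\to\Pi$ in law. ∎

### The deterministic theorem

The same argument proves the deterministic theorem of [1, §2]. Let $f$ preserve a probability measure $\mu$, and let $Z_j=f^j(Z_0)$ with $Z_0\sim\mu$. This is a stationary Markov chain. Assume (M), $np_n\to\tau>0$, and
$$R_n:=\min\{j\ge1:U_n\cap f^{-j}U_n\neq\emptyset\}\to\infty .$$
If $1\le j<R_n$ and $|\psi|\le\mathbf 1_{U_n}$, then $\mathbb E_{U_n}\psi(Z_j)=0$. So $c_j\le p_n$ for these $j$. Together with (1), this gives
$$\Delta(U_n)\le2\sqrt{Ap_n}+2A/R_n\to0 .$$
The noise was used above only to obtain (3). With this estimate in its place, we obtain $D_2(u_n)$, $D'(u_n)$, the limit $e^{-\tau}$ and all the conclusions of Theorem 2.

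**Remark.** The proofs of Theorems 1 and 2 apply on any state space, to any stationary chain satisfying (M) and $\mathbb P_x(Z_1\in\cdot)\le K\mu$. For the limit laws, $Aj^{-2}$ may be replaced by any summable sequence $\rho_j$. Indeed, $\sum_j\min(Kp_n,\rho_j)\to0$ by dominated convergence.

## 4. The mixing hypothesis is redundant

The following proof uses the standard connectedness argument for strong Feller chains. Araújo and Aytaç [2] also derive mixing from the noise, but from transitivity of $f$. Here we use continuity of $f$ and the bound $h\ge\underline h$, both of which are already assumed in [1].

*Proof of Theorem 3.* Put $P\psi(x)=\mathbb E_x\psi(Z_1)$ and $Q\psi=P\psi-\int\psi\,d\mu$. With respect to $\mu$, the operator $Q$ has kernel $g(y-f(x))/h(y)-1$, whose modulus is at most $K$. Hence
$$\|Q\psi\|_\infty\le K\|\psi\|_1,\tag{5}$$
and $Q$ is Hilbert–Schmidt, so compact, on $L^2(\mu)$.

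Let $H\subset L^2(\mu)$ be the space of real functions of mean zero. By stationarity, $Q$ maps into $H$ and $Q^j\psi=P^j\psi-\int\psi\,d\mu$. On $H$ we have $Q=P$. By compactness, the norm $\lambda$ of $Q|_H$ is attained at a unit vector $v\in H$. Then
$$\mathbb E\big[\big(v(Z_1)-Pv(Z_0)\big)^2\big]=\|v\|_2^2-\|Pv\|_2^2=1-\lambda^2 .$$

Suppose that $\lambda=1$. Then $v(Z_1)$ is almost surely a function of $Z_0$. So, with $B=\{v>0\}$, the function
$$P\mathbf 1_B(x)=\int_Bg(y-f(x))\,dy$$
takes values in $\{0,1\}$ for $\mu$-almost every $x$. This function is continuous, because $f$ is continuous and translation is continuous in $L^1(\mathrm{Leb})$. Since $\mu$ has full support and $\mathbb T^d$ is connected, it is identically $0$ or identically $1$. By stationarity, $\mu(B)\in\{0,1\}$. This is impossible for a nonzero $v$ of mean zero. Hence $\lambda<1$.

Using (5) twice, we get for $j\ge2$
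$$\|Q^j\psi\|_\infty\le K\|Q^{j-1}\psi\|_2\le K\lambda^{j-2}\|Q\psi\|_2\le K^2\lambda^{j-2}\|\psi\|_1.\tag{6}$$
For every Borel set $U$,
$$\operatorname{Cov}\big(\mathbf 1_U(Z_0),\psi(Z_j)\big)=\int_UQ^j\psi\,d\mu .$$
So (5) and (6) imply (M), with a constant independent of the sets. They also give
$$\Delta(U)\le Lp,\qquad\text{where } L=K+\frac{K^2}{1-\lambda}.$$

Let $m=\lfloor t/p\rfloor$. Since $0\le e^{-p}-(1-p)\le p^2/2$, we have
$$0\le e^{-mp}-(1-p)^m\le\frac{p^2}2\sum_{i\ge0}(1-p)^i=\frac p2 .$$
Also $0\le e^{-mp}-e^{-t}\le p$. Thus $|(1-p)^m-e^{-t}|\le p$, and Lemma 4 gives the upper bound.

For the lower bound, note that $\mathbb P(r_U=1)=p$. So $t\mapsto\mathbb P(p\,r_U>t)$ has a jump of size $p$, while $e^{-t}$ is continuous. ∎
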